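# A midpoint proof of the quantitative continuity of matrix spectral factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ephremidze, Shargorodsky and Spitkovsky estimated the $H_2$ distance between the spectral factors of two matrix densities $F,G$ in terms of $\|F-G\|_1$ and $\|\log\det F-\log\det G\|_1$. We give a one-page proof of their main theorem, with smaller constants and one term fewer. The idea is to divide both factors by the spectral factor of $(F+G)/2$. The method also determines two optimal exponents that they left open.

## 1. Introduction

### Notation

Integrals without limits are over the unit circle $\mathbb T$ with normalized Lebesgue measure. Matrices carry the operator norm $\|\cdot\|$. A Lebesgue or Orlicz norm of a matrix function $F$ means that norm of $t\mapsto\|F(t)\|$.

Let $\mathcal S_n$ be the class of integrable, a.e. positive definite $n\times n$ matrix functions $F$ with $\log\det F\in L_1$. By the spectral factorization theorem [WM, HL], each $F\in\mathcal S_n$ can be written uniquely as $F=F^+(F^+)^*$, where $F^+\in H_2^{n\times n}$, $\det F^+$ is outer, and $F^+(0)$ is positive definite. Outerness gives
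$$
\log\det F^+(0)=\tfrac12\int\log\det F. \tag{1}
$$

For $F,G\in\mathcal S_n$, put
$$
\mathcal E=\int\|G^+-F^+\|^2,\qquad \Delta(t)=\|G(t)-F(t)\|,\qquad \delta=\int\Delta,\qquad d=\int\Big|\log\frac{\det G}{\det F}\Big|.
$$
The degeneracy of $F$ is measured by
$$
Q=\frac{\max(1,\|F\|)^n}{\det F}\ge1,\qquad L=\log Q\in L_1 .
$$
These are $Q_F$ and $-\ell_F$ in the notation of [ESS].

An $N$-function is a convex, strictly increasing function $\Psi$ on $[0,\infty)$ such that $\Psi(0)=0$ and $\Psi(x)/x$ tends to $0$ at $0$ and to $\infty$ at $\infty$. The Luxemburg norm on the Orlicz space $L_\Psi$ is
$$
\|f\|_{(\Psi)}=\inf\Big\{c>0:\int\Psi(|f|/c)\le1\Big\}.
$$
For $f\ne0$ the infimum is attained, by monotone convergence. The Orlicz norm $\|f\|_\Psi$ is at least $\|f\|_{(\Psi)}$ [KR, (9.24)].

Following [ESS], set
$$
R_\Psi(s)=s\,\Psi^{-1}(4/s),\qquad R_\Psi(0)=0 .
$$
Since $\Psi(x)/x$ is nondecreasing, so is $R_\Psi$. Also $R_\Psi(2s)\le 2R_\Psi(s)$, and $R_\Psi(s)\to0$ as $s\to0$.

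### Previous results

Barclay [B] proved that, for fixed $F$, $\mathcal E\to0$ when $\delta\to0$ and $d\to0$; see also [EJL]. Ephremidze, Shargorodsky and Spitkovsky made this quantitative, first for $n=1$ [ESS1] and then in general. Their main theorem is the following.

**Theorem A** ([ESS, Theorem 3.1]). *Let $F,G\in\mathcal S_n$. Let $\Psi_0,\Psi_1$ be $N$-functions with $F\in L_{\Psi_0}$ and $L\in L_{\Psi_1}$, and let $\Phi_0$ be complementary to $\Psi_0$. Let $\nu:[0,\infty)\to[0,1]$ be nondecreasing, with $\nu(\tau)\to0$ and $\tau/\nu(\tau)\to0$ as $\tau\to0+$. Then*
$$
\mathcal E\le4\delta+2\big(\|F\|_{\Psi_0}+\Phi_0^{-1}(1)\big)\left[T+R_{\Psi_0}\!\left(\frac{6n\delta}{\nu(\delta)}+\frac{4(n+1)|\log\nu(\delta)|}{\Psi_1\big(|\log\nu(\delta)|/\|L\|_{(\Psi_1)}\big)}+2d\right)\right].
$$

Here
$$
T=4\Lambda_{\Phi_0}\Big(\tfrac{K_0}{2}\big\|\log_+\|G\|-\log_+\|F\|\big\|_1\Big),\qquad
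\Lambda_\Phi(s)=\inf\{\xi>0:\xi^{-1}\Phi'(\xi^{-1})\le s^{-1}\},
$$
and $K_0$ is an absolute constant coming from Kolmogorov's weak type inequality. We will only use that $T\ge0$.

The proof in [ESS] writes each density as a scalar function times a bounded matrix function. For the matrix parts, it truncates small eigenvalues and applies [B, Lemma 5.2] twice. For the scalar parts, it invokes the main theorem of [ESS1], which rests on the weak type $(1,1)$ inequality for the conjugate function. The pieces are joined by Orlicz duality and an interpolation lemma.

I know of no other proof of Theorem A. The recent paper [ABOT], for example, refers to [B] and [ESS] for the continuity and stability of spectral factors.

### What is new

**Theorem 1.** *Let $F,G\in\mathcal S_n$, with $F\in L_{\Psi_0}$ for an $N$-function $\Psi_0$. For $a\ge0$ put $\omega(a)=\int(L-a)_+$. Then*
$$
\mathcal E\le2\delta+\|F\|_{(\Psi_0)}\,R_{\Psi_0}\big(2ne^a\delta+4n\,\omega(a)+2d\big). \tag{2}
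$$
*If $L\in L_{\Psi_1}$ for an $N$-function $\Psi_1$, then*
$$
\omega(a)\le\frac{a}{\Psi_1\big(a/\|L\|_{(\Psi_1)}\big)}. \tag{3}
$$

The quotient in (3), like the one in Theorem A, is read as $0$ if $L=0$ a.e. Otherwise, at $a=0$ it is read as its limit $+\infty$.

**Theorem 1 implies Theorem A.** The case $\delta=0$ is trivial. If $\delta>0$, take $a=|\log\nu(\delta)|$, so that $e^a=1/\nu(\delta)$, and compare term by term.

Section 2 contains the whole proof of Theorem 1. It needs no splitting into scalar and matrix parts, no truncated density, no conjugate function and no Orlicz duality. The scalar stability estimate becomes a consequence instead of an ingredient. Beyond the existence of spectral factors, the only substantial fact used about Hardy spaces is the following classical one.

**Smirnov's theorem** (see [Du, Theorem 2.11]). *If $f,g\in H_p$ for some $p>0$, $g$ is outer, and $f/g\in L_2(\mathbb T)$, then $f/g\in H_2$.*

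Section 3 derives all the other matrix upper bounds of [ESS]. Section 4 answers the two questions about optimal exponents raised there. Neither section is needed for Theorem A.

## 2. Proof of Theorem 1

We start with a variant of Barclay's estimate [B, Lemma 5.2], which we prove in full.

**Lemma.** *Let $X,Y\in\mathcal S_n$ with $\operatorname{tr}(Y^{-1}X)\in L_1$, and let $U=(Y^+)^{-1}X^+$. Then*
$$
\int\|U-I\|^2\le\int\Big(\operatorname{tr}(Y^{-1}X)-n+\log\frac{\det Y}{\det X}\Big).
$$

*Proof.* We have $\operatorname{tr}UU^*=\operatorname{tr}(Y^{-1}X)$, so $U\in L_2$. By Cramer's rule, each entry of $U$ is an $H_{2/n}$ function divided by the outer function $\det Y^+$. Smirnov's theorem gives $U\in H_2^{n\times n}$, and hence $\int U=U(0)$.

The matrix $U(0)$ is a product of two positive definite matrices, so its eigenvalues are positive. By $x\ge1+\log x$ and (1),
$$
\operatorname{tr}U(0)\ge n+\log\det U(0)=n-\tfrac12\int\log\frac{\det Y}{\det X}.
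$$
It remains to insert this into
$$
\int\|U-I\|^2\le\int\operatorname{tr}\big((U-I)(U-I)^*\big)=\int\operatorname{tr}(Y^{-1}X)-2\operatorname{tr}U(0)+n.\qquad\square
$$

The choice $(X,Y)=(G,F)$ is not available in general, because $F^{-1}G$ need not be integrable. Taking $Y$ to be the midpoint removes this obstacle.

**Step 1: divide by the factor of the midpoint.** Let $M=(F+G)/2$. It is integrable and $M\ge F/2$, so $M\in\mathcal S_n$. Put
$$
U=(M^+)^{-1}F^+,\qquad V=(M^+)^{-1}G^+,\qquad u=\|U-V\|^2,\qquad D=\int\log\frac{(\det M)^2}{\det F\,\det G}.
$$
(The integrand of $D$ is twice the S-divergence of $F(t)$ and $G(t)$ studied in [S].)

Since $UU^*+VV^*=2I$, the parallelogram identity gives $(U-V)(U-V)^*\le4I$.

The nonnegative functions $\operatorname{tr}(M^{-1}F)$ and $\operatorname{tr}(M^{-1}G)$ add up to $2n$. So the Lemma applies to both $U$ and $V$, and the trace terms cancel when the two estimates are added:
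$$
\int\|U-I\|^2+\int\|V-I\|^2\le D .
$$
Therefore
$$
0\le u\le4,\qquad\int u\le2D. \tag{4}
$$
Finally, $F^+-G^+=M^+(U-V)$ and $\|M^+\|^2=\|M\|\le\|F\|+\Delta/2$. Hence
$$
\mathcal E\le2\delta+\int\|F\|\,u. \tag{5}
$$

**Step 2: apply Jensen's inequality.** Let $s=\int u$ and $c=\|F\|_{(\Psi_0)}$. If $s>0$, Jensen's inequality for the probability density $u/s\le4/s$ gives
$$
\Psi_0\Big(\frac1{cs}\int\|F\|u\Big)\le\int\Psi_0\Big(\frac{\|F\|}{c}\Big)\frac us\le\frac4s .
$$
Thus $\int\|F\|u\le cR_{\Psi_0}(s)$, which also holds if $s=0$. By (4) and (5),
$$
\mathcal E\le2\delta+\|F\|_{(\Psi_0)}R_{\Psi_0}(2D). \tag{6}
$$

**Step 3: estimate $D$.** The least eigenvalue of $F$ is at least $\det F/\|F\|^{n-1}\ge1/Q$. Hence
$$
M\le F+\tfrac12\Delta I\le(1+\tfrac12Q\Delta)F.
$$
Since $Q\le e^ae^{(L-a)_+}$, we have $1+\frac12Q\Delta\le(1+\frac12e^a\Delta)\,e^{(L-a)_+}$. Taking determinants and logarithms,
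$$
\log\frac{\det M}{\det F}\le n\big(\tfrac12e^a\Delta+(L-a)_+\big).
$$
Consequently
$$
D=2\int\log\frac{\det M}{\det F}+\int\log\frac{\det F}{\det G}\le ne^a\delta+2n\,\omega(a)+d. \tag{7}
$$
Inequalities (6) and (7) prove (2).

To prove (3), let $a,c>0$. Since $\Psi_1(x)/x$ is nondecreasing, $L\le a\,\Psi_1(L/c)/\Psi_1(a/c)$ on the set $\{L>a\}$. So
$$
\omega(a)\le\frac{a}{\Psi_1(a/c)}\int\Psi_1(L/c). \tag{8}
$$
Take $c=\|L\|_{(\Psi_1)}$. The cases $a=0$ and $L=0$ are trivial. This proves Theorem 1, and with it Theorem A. $\blacksquare$

## 3. The other upper bounds of [ESS]

From now on $1<p_0\le\infty$, $1/p_0+1/q_0=1$ and $1<p_1<\infty$. For $F\in L_{p_0}$ we have
$$
\mathcal E\le2\delta+2^{1+1/p_0}\|F\|_{p_0}D^{1/q_0}. \tag{9}
$$
For finite $p_0$ this is (6) with $\Psi_0(x)=x^{p_0}$. For $p_0=\infty$ it is immediate from (4) and (5).

**The scalar case.** If $n=1$, then $M\le\max(F,G)$, so $D\le d$. Thus (9) gives [ESS1, Corollary 1], with the constant $2^{1+1/p_0}$ in place of $2^{1+1/p_0}(5q_0/4)^{1/q_0}$.

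**Theorem 3.2 of [ESS].** This assumes $\varrho=\int\Psi_1(L)<\infty$. It replaces the middle term inside $R_{\Psi_0}$ in Theorem A by $4(n+1)\Pi a/\Psi_1(a)$, where $a=|\log\nu(\delta)|$ and $\Pi=\|L\|_{(\Psi_1)}\max(1,\varrho)$.

It follows from (2) and from (8) with $c=1$, because $\varrho\le\Pi$. The last inequality is obvious if $\|L\|_{(\Psi_1)}\ge1$. Otherwise convexity gives $\varrho\le\|L\|_{(\Psi_1)}$.

**Theorem 3.3 of [ESS].** This assumes $L\in L_\infty$ and replaces the argument of $R_{\Psi_0}$ in Theorem A by $(2\|Q\|_\infty+1)n\delta+d$. Take $a=\|L\|_\infty$ in (2), so that $\omega(a)=0$, and use $R_{\Psi_0}(2s)\le2R_{\Psi_0}(s)$.

**Theorems 1.3 and 1.4 of [ESS].** These bound $\mathcal E$ by $4\delta+C(B+d)^{1/q_0}$ plus a nonnegative term. The constant is
$$
C=4q_0^{1/q_0}(2p_0)^{1/p_0}(\|F\|_{p_0}+1)\quad(p_0<\infty),\qquad C=4\max(1,\|F\|_\infty)\quad(p_0=\infty),
$$
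and $B$ is given below. Since $C\ge4\|F\|_{p_0}$, by (9) it suffices to check that $D\le B+d$.

In Theorem 1.3, one has $L\in L_{p_1}$, $\delta\le1$, $0<\alpha<1$ and
$$
B=3n\delta^{1-\alpha}+2(n+1)p_1\|L\|_{p_1}^{p_1}\big(\alpha|\log\delta|\big)^{1-p_1}. \tag{10}
$$
Use (7) with $a=\alpha|\log\delta|$, together with $\omega(a)\le\|L\|_{p_1}^{p_1}a^{1-p_1}$, which is a case of (3).

In Theorem 1.4, one has $Q\in L_{p_1}$, $\delta\le e^{-4}$ and
$$
B=\Big(3n+\frac{4(n+1)}{p_1+1}\|Q\|_{p_1}^{2p_1}|\log\delta|\Big)\delta^{p_1/(p_1+1)}. \tag{11}
$$
Use (7) with $a=|\log\delta|/(p_1+1)$, together with $(L-a)_+\le e^{p_1(L-a)}/p_1$. Since $\|Q\|_{p_1}\ge1$, this gives
$$
D\le\Big(n+\frac{2n}{p_1}\|Q\|_{p_1}^{p_1}\Big)\delta^{p_1/(p_1+1)}+d\le B+d .
$$

**Theorem 1.5 of [ESS].** This states that $\mathcal E\le\|F\|_\infty(n\|Q\|_\infty\delta+d)$ when $F$ and $Q$ are bounded. In this case
$$
|\operatorname{tr}(F^{-1}G)-n|\le nQ\Delta\in L_1 .
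$$
Apply the Lemma with $(X,Y)=(G,F)$, and use $G^+-F^+=F^+(U-I)$.

## 4. The optimal exponents

The authors of [ESS] ask for the optimal powers in (10) and (11). Their examples show that $1-p_1$ in (10) cannot be improved beyond $-p_1$, and that $p_1/(p_1+1)$ in (11) cannot be improved beyond
$$
\theta=\frac{2p_1}{2p_1+1}.
$$
We show that the optimal powers are $1-p_1$ and $\theta$, and that the logarithm in (11) is unnecessary. As in those examples, optimality refers to estimates that are uniform when the relevant norms of $F$, $L$ or $Q$ stay bounded.

**Theorem 2.**

(a) *If $F,G\in\mathcal S_n$, $F\in L_{p_0}$ and $Q\in L_{p_1}$, then*
$$
\mathcal E\le2\delta+2^{1+1/p_0}\|F\|_{p_0}\big(3n\|Q\|_{p_1}^{\theta/2}\delta^\theta+d\big)^{1/q_0}.
$$

(b) *For each $n\ge2$ there are $c>0$ and a family of pairs in $\mathcal S_n$ with $d=0$, $\|F\|_{p_0}\le2$, $\|Q\|_{p_1}\le2$ and $\delta\to0+$, such that $\mathcal E\ge c\,\delta^{\theta/q_0}$.*

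(c) *For each $n\ge2$ there are $c>0$ and a family of pairs in $\mathcal S_n$ with $d=0$, $\|F\|_{p_0}\le2$, $\|L\|_{p_1}\le6$ and $\delta\to0+$, such that $\mathcal E\ge c\,|\log\delta|^{(1-p_1)/q_0}$.*

*Proof of (a).* We refine Step 3. Fix a point of $\mathbb T$ and choose an orthonormal basis in which $F=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Expansion in principal minors gives
$$
P(x):=\frac{\det(F+x(G-F))}{\det F}=1+\sum_{k=1}^nc_kx^k,\qquad c_k=\sum_{|S|=k}\frac{\det\big((G-F)_{S\times S}\big)}{\prod_{j\in S}\lambda_j}.
$$
Each numerator has modulus at most $\Delta^k$, and each denominator is at least $1/Q$. Put $y=\Delta\sqrt Q$. Since $Q\ge1$, we get $|c_k|\le\binom nky^k$ for $k\ge2$.

The linear coefficient cancels when we compare the midpoint with the endpoints:
$$
2P(\tfrac12)=P(1)+1+\sum_{k\ge2}(2^{1-k}-1)c_k\le P(1)+(1+y)^n\le2\max(1,P(1))\,(1+y)^n .
$$
So the integrand of $D$ satisfies
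$$
2\log P(\tfrac12)-\log P(1)\le\Big|\log\frac{\det G}{\det F}\Big|+2n\log(1+y).
$$
From $(1+y)^\theta\le1+y^\theta$ and $\theta\ge2/3$ we get $\log(1+y)\le\frac32y^\theta$. Since $\theta/(2(1-\theta))=p_1$, Hölder's inequality yields
$$
D\le d+3n\int\Delta^\theta Q^{\theta/2}\le d+3n\,\delta^\theta\|Q\|_{p_1}^{\theta/2}.
$$
Now apply (9). $\square$

*A construction for (b) and (c).* Let $b\ge1$ and $0<\varepsilon\le1/(3b)$. Consider the disjoint arcs
$$
A=\{e^{i\varphi}:-\varepsilon\le\varphi\le0\},\qquad J=\{e^{i\psi}:b\varepsilon\le\psi\le2b\varepsilon\}.
$$
Let $\rho=(b\varepsilon)^{-1/p_0}$ on $J$ and $\rho=1$ elsewhere. Then $\rho\ge1$ and $\|\rho\|_{p_0}\le2$. Let
$$
w(z)=\exp\Big(-\frac b{2\pi}\int_{-\varepsilon}^0\frac{e^{i\varphi}+z}{e^{i\varphi}-z}\,d\varphi\Big).
$$
This outer function has $w(0)>0$, modulus $e^{-b}$ on $A$, and modulus $1$ elsewhere.

For $e^{i\psi}\in J$ we have $w(e^{i\psi})=e^{-i\sigma}$, where
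$$
\sigma=\frac b{2\pi}\int_{-\varepsilon}^0\cot\frac{\psi-\varphi}2\,d\varphi\in\Big[\frac1{6\pi},\frac1\pi\Big].
$$
Indeed, $x=\psi-\varphi$ lies in $[b\varepsilon,3b\varepsilon]\subset(0,1]$, where $1/x\le\cot(x/2)\le2/x$. It follows that, for an absolute constant $c_*>0$,
$$
\int\mathbf 1_J\,\rho\,|1-w|^2\ge c_*(b\varepsilon)^{1/q_0}. \tag{12}
$$

We define the densities through their spectral factors for $n=2$. For $n>2$, append the diagonal block $\rho^+I_{n-2}$ to both factors. In both examples this leaves $Q$, $\Delta$, $d$ and $\mathcal E$ unchanged and preserves $\|F\|\le\rho$.

*Proof of (b).* We modify the triangular example of [ESS, Example 5.2]. Take $b=1$ and let $\varepsilon\to0$. Let $f,h$ be the outer functions, positive at $0$, such that

- $|f|=\varepsilon^{1/(2p_1)}$ and $|h|^2=1-e^{-2}$ on $A$;
- $|f|=1$ and $|h|=\varepsilon^2$ off $A$.

Set
$$
F^+=\rho^+\begin{pmatrix}f&0\\0&1\end{pmatrix},\qquad G^+=\rho^+\begin{pmatrix}f/w&0\\zh&w\end{pmatrix}.
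$$
Both are bounded and analytic, are positive definite at $0$, and have the outer determinant $(\rho^+)^2f$. So they are normalized spectral factors, and $d=0$.

We have $\|F\|=\rho$. Also $Q=\varepsilon^{-1/p_1}$ on $A$ and $Q=1$ elsewhere, so $\|Q\|_{p_1}\le2$. Moreover
$$
G-F=\rho\begin{pmatrix}|f|^2(|w|^{-2}-1)&\overline{zh}\,f/w\\ zh\,\overline{f/w}&|h|^2+|w|^2-1\end{pmatrix}.
$$
Thus $\Delta=O(\varepsilon^{1/(2p_1)})$ on $A$ and $\Delta=O(\rho\varepsilon^2)$ elsewhere. Hence
$$
0<\delta=O(\varepsilon^{1+1/(2p_1)})=O(\varepsilon^{1/\theta}).
$$
The lower right entry of $F^+-G^+$ is $\rho^+(1-w)$. By (12), $\mathcal E\ge c_*\varepsilon^{1/q_0}\ge c\,\delta^{\theta/q_0}$. $\square$

*Proof of (c).* Take $\varepsilon=b^{-p_1}$ and let $b\to\infty$, so that $b\varepsilon\to0$. Set
$$
F^+=\rho^+\operatorname{diag}(w,w^2),\qquad G^+=\rho^+\operatorname{diag}(w^2,w).
$$
These are normalized spectral factors, $d=0$, and $\|F\|\le\rho$.

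Off $A$ we have $F=G=\rho I$ and $L=0$. On $A$ we have $L=6b$ and $\Delta=e^{-2b}-e^{-4b}$. Hence $\|L\|_{p_1}\le6$ and $0<\delta\le e^{-2b}$. In particular $|\log\delta|\ge b$.

Since $|w-w^2|=|1-w|$ on $J$, (12) gives
$$
\mathcal E\ge c_*\,b^{(1-p_1)/q_0}\ge c_*\,|\log\delta|^{(1-p_1)/q_0}.\qquad\square
$$
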